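\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\parskip \smallskipamount

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

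\title{The critical density of the Abelian Sandpile Model\\ is strictly larger than the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the abelian sandpile on $\Z^d$ started from independent Poisson heights and prove that its critical density is strictly larger than $d$ for every $d\geq 2$. This improves the lower bound of Fey, Meester and Redig (2009), which is attained in dimension one. More generally, for $d\geq2$, every i.i.d.\ sandpile with mean at most $d$ stabilises. We also show that on $\Z^2$ the critical density, previously known to belong to $[2,3)$, lies between $2.02$ and $2.25$.
\end{abstract}

\section{Introduction}

The abelian sandpile of Bak, Tang and Wiesenfeld \cite{BTW,Dhar} is the original model of \emph{self-organized criticality}: under slow addition of particles and dissipation at the boundary, it settles into a state with avalanches at all scales. Dickman, Vespignani and Zapperi \cite{DVZ} proposed to explain this behaviour by an ordinary phase transition in the conservative version of the model, which stabilises at low density and topples forever at high density.

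The location of this transition has received much attention. On $\Z^2$ it was long believed to coincide with the stationary density of the driven system, which equals $17/8$ \cite{PPR,KW}. The simulations of Fey, Levine and Wilson \cite{FLW} then gave the slightly different value $2.125288$ for Poisson initial heights. Levine \cite{Lev} showed that, on a finite graph, the stationary density is recovered when the initial heights tend to $-\infty$.

Rigorous information in infinite volume is much coarser. The question of which i.i.d.\ sandpiles on $\Z^d$ stabilise goes back to \cite{MQ,FR}. It was shown in \cite{FR,FMR} that they stabilise if the mean height is less than $d$ and do not if it is more than $2d-1$. Fey, Meester and Redig \cite{FMR} listed the position of the Poisson critical density within this interval among their open problems. Hough, Jerison and Levine \cite{HJL} proved that on $\Z^2$ it is strictly below the upper endpoint, by an amount which is not explicit. To our knowledge, the lower endpoint has not been improved in the literature. In this paper we show that the critical density is strictly above it for all $d\geq2$, and we give explicit bounds on both sides for $d=2$.

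The mechanism comes from the work of Campailla, Forien and Taggi \cite{CFT}, who proved a strict inequality for the critical density of the \emph{stochastic} sandpile. There, whether a lone particle is free to move is decided by a residue of the odometer, namely its parity. This residue cannot be computed, but it can be shifted by a local modification of the randomness which has a bounded cost, so it takes the desired value with probability bounded from below (see also \cite{PR,HHRR}). We find a residue with the same two properties in the deterministic model: the Hessian of the odometer modulo integer matrices.

\subsection{Definition and main results}

A sandpile is a function $\sigma:\Z^d\to\N_0$, where $\sigma(x)$ is the number of particles, or height, at $x$. A site with at least $2d$ particles is \emph{unstable}, and it \emph{topples} by sending one particle to each neighbour. At each time step all the unstable sites topple. We say that $\sigma$ \emph{stabilises} if each site topples finitely many times, and that it \emph{explodes} otherwise. This notion does not depend on the order of the topplings \cite{FMR}.

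If the heights are i.i.d., stabilisation has probability $0$ or $1$ by ergodicity. For Poisson heights with mean $\mu$, monotonicity yields a critical density $\mu_c=\mu_c(d)$ such that the sandpile almost surely stabilises for $\mu<\mu_c$ and explodes for $\mu>\mu_c$. It is known that $\mu_c(1)=1$, and that on $\Z$ a non-constant i.i.d.\ sandpile with mean $1$ explodes \cite{FMR}.

Our first theorem shows that the situation is different in higher dimensions, as soon as the heights take two values.

\begin{theorem}\label{thm-main}
Let $d\geq2$ and let $0\leq a<b$ be integers. There exists $N=N(d,a,b)\in\N$ such that every i.i.d.\ sandpile $\sigma$ on $\Z^d$ satisfying
\[
\bbE[\sigma(0)]<d+\frac{p^N}{2N},
\qquad\text{where}\qquad
p=\min\big\{\bbP(\sigma(0)=a),\,\bbP(\sigma(0)=b)\big\},
\]
stabilises almost surely.
\end{theorem}

This gives the strict inequality, and it also determines exactly which values of the mean guarantee stabilisation.

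\begin{corollary}\label{cor-main}
Let $d\geq2$.
\begin{enumerate}
\item[(i)] The critical density of the Poisson sandpile on $\Z^d$ satisfies $\mu_c>d$.
\item[(ii)] All the i.i.d.\ sandpiles on $\Z^d$ with mean $\mu$ stabilise almost surely if and only if $\mu\leq d$.
\end{enumerate}
\end{corollary}

The new part of (ii) is the case $\mu=d$. The exploding examples for $\mu>d$ come from bootstrap percolation, as in \cite{FLP,BR}.

The gap given by Theorem \ref{thm-main} is very small. Our second theorem, whose proof is independent, provides explicit bounds on the square lattice.

\begin{theorem}\label{thm-plane}
The critical density of the Poisson sandpile on $\Z^2$ satisfies
\[
2.02\leq\mu_c\leq2.25.
\]
\end{theorem}

\subsection{Proof outline}

Once all the sites have toppled, each edge retains one particle, the last one which crossed it. This observation, which goes back to \cite{BLS}, accounts for a density $d$ of \emph{bound} particles. We call the remaining particles \emph{free}. To prove Theorem \ref{thm-main} we have to show that an exploding sandpile keeps a positive density of free particles.

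Consider a large cube where the initial height is constant and which contains no free particle at time $t$. There the odometer is close to a quadratic polynomial, and the trace of its Hessian is prescribed. Since the odometer takes integer values, some residues of this Hessian modulo integer matrices are impossible. This follows from a comparison with integer-valued quadratic polynomials (Lemma \ref{lemma-comparison}), of the kind used for the scaling limit of the sandpile in \cite{PS,LPS}.

The residue depends on the whole configuration and we have no access to its value. In \cite{CFT} the corresponding difficulty is solved by inserting one round trip in the array of instructions, which changes the parity of the odometer and leaves the configurations unchanged. The counterpart of this round trip is here a finite arrangement of heights $a$ and $b$ whose potential has compact support and has a prescribed Hessian near its centre (Lemma \ref{lemma-shift}). The space of residues is compact, so that finitely many arrangements realise all the shifts, up to a small error. We place them side by side, and one of them necessarily produces an impossible residue. To see that they all shift the \emph{same} unknown Hessian, we use that third differences of the Green's function are summable, a fact which also underlies the toppling invariants of \cite{SV,HJL}.

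For Theorem \ref{thm-plane}, the residue is the class of the initial configuration in the sandpile group of a large square. We show by Fourier analysis on this group, as in \cite{JLP,HJL}, that the class has almost maximal entropy (Proposition \ref{prop-spread}). We then conclude, as in \cite{CFT}, by a union bound over the possible final configurations.

\begin{remark}
Theorem \ref{thm-plane} does not decide whether $\mu_c(2)\neq17/8$, and we do not address the behaviour at $\mu=\mu_c$.
\end{remark}

\paragraph*{Notation.}
We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $B(r)=[-r,r]^d\cap\Z^d$. For $g:\Z^d\to\R$ and $F:\Z^d\to\R^d$ we set
\begin{gather*}
\nabla_ig(x)=g(x+e_i)-g(x),\qquad
\Delta g(x)=\sum_{y\sim x}\big(g(y)-g(x)\big),\\
\dv F(x)=\sum_{i=1}^d\big(F_i(x)-F_i(x-e_i)\big).
\end{gather*}
The symbol $\nabla^n$ stands for any product of $n$ of the operators $\nabla_i$. The Laplacian of $\R^d$ is denoted by $\cL$, the Euclidean and $\ell^1$ norms by $|\cdot|$ and $|\cdot|_1$, and the operator norm of a matrix by $\|\cdot\|$.

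\section{Bound and free particles}

\subsection{The odometer}

The odometer $m_t$ and the configuration $\eta_t$ at time $t\in\N_0$ are defined by
\[
m_0=0,\qquad \eta_t=\sigma+\Delta m_t,\qquad m_{t+1}=m_t+\one_{\{\eta_t\geq2d\}},
\]
and we let $m_\infty=\lim_t m_t$. Note that $0\leq m_t\leq t$. If a site topples infinitely often then so do its neighbours, so that $m_\infty\equiv\infty$ when $\sigma$ explodes. A site receives at most $2d$ particles at each step, and its height does not increase while it is unstable. Hence
\begin{equation}\label{eq-height}
0\leq\eta_t(x)\leq\sigma(x)+4d.
\end{equation}
If $\sigma$ is i.i.d.\ with finite mean $\mu$, then $m_t$ is bounded and stationary, whence $\bbE[\eta_t(0)]=\mu$.

\subsection{The density of free particles}

\begin{definition}
Fix $t\in\N_0$. Let $\ell_t(x)$ be the largest $s<t$ such that $\eta_s(x)\geq2d$, with $\ell_t(x)=-1$ if there is none. Write $x\prec y$ if $\ell_t(x)<\ell_t(y)$, or if $\ell_t(x)=\ell_t(y)$ and $x$ precedes $y$ in the lexicographic order. The numbers of \emph{bound} and \emph{free} particles at $x$ are
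\[
\beta_t(x)=\big|\{y\sim x:\ x\prec y\}\big|
\qquad\text{and}\qquad
f_t(x)=\eta_t(x)-\beta_t(x).
\]
\end{definition}

The relation $\prec$ is a total order. Setting $F_{t,i}(x)=\one_{\{x\prec x+e_i\}}-1/2$, we have
\begin{equation}\label{eq-div}
\eta_t=d+\dv F_t+f_t.
\end{equation}
If $m_t(x)\geq1$, each neighbour $y\succ x$ has sent a particle to $x$ during or after the last toppling of $x$, so that $f_t(x)\geq0$. At the other sites $f_t$ may be negative, but it is at least $-2d$.

\begin{lemma}\label{lemma-density}
If an i.i.d.\ sandpile with finite mean $\mu$ explodes, then
\[
\limsup_{t\to\infty}\,\bbP\big(f_t(0)\neq0\big)\leq\mu-d.
\]
\end{lemma}

\begin{proof}
The field $F_t$ is bounded and stationary, so \eqref{eq-div} gives $\bbE[f_t(0)]=\mu-d$. Since $f_t$ takes integer values,
\[
\bbP\big(f_t(0)\neq0\big)\leq\bbE|f_t(0)|\leq\mu-d+4d\,\bbP\big(m_t(0)=0\big).
\]
The last probability tends to $0$ because $m_\infty\equiv\infty$.
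\end{proof}

\subsection{Comparison with integer-valued functions}

The next lemma is a form of the classical argument on forbidden subconfigurations \cite{Dhar}.

\begin{lemma}\label{lemma-comparison}
Let $\cC\subset\Z^d$ be a finite non-empty set on which $f_t\geq0$, and let $v:\Z^d\to\Z$ be such that $\sigma+\Delta v\leq2d-1$ on $\cC$. Then the minimum of $v-m_t$ over $\cC$ is attained at some site which has a neighbour outside $\cC$.
\end{lemma}

\begin{proof}
Let $D\subset\cC$ be the set of minimisers, let $x$ be its smallest element for $\prec$, and let $n$ be the number of neighbours of $x$ in $D$. Then $\eta_t(x)\geq\beta_t(x)\geq n$. Suppose that all the neighbours of $x$ belong to $\cC$. As $v-m_t$ takes integer values, we get
\[
2d-n\leq\Delta(v-m_t)(x)=\sigma(x)+\Delta v(x)-\eta_t(x)\leq2d-1-n,
\]
which is absurd.
\end{proof}

\section{Proof of Theorem \ref{thm-main} and Corollary \ref{cor-main}}

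The main step is the following proposition, which is proved in Section \ref{section-pattern}.

\begin{proposition}\label{prop-pattern}
Let $d\geq2$ and let $0\leq a<b$ be integers. There exist $L\in\N$ and a pattern $\pi:B(L)\to\{a,b\}$ with the following property. For every i.i.d.\ sandpile $\sigma$ with mean at most $d+1$, there is an event $\cG$, depending only on the heights outside $B(L)$, such that $\bbP(\cG)\geq1/2$ and, for every $t\in\N_0$,
\[
\cG\cap\big\{\sigma=\pi\text{ on }B(L)\big\}\ \subset\ \big\{\exists\,x\in B(L):\ f_t(x)\neq0\big\}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $N=|B(L)|$ and let $\sigma$ be an exploding i.i.d.\ sandpile with mean $\mu\leq d+1$. By Proposition \ref{prop-pattern}, independence and stationarity, we have for every $t$
\[
N\,\bbP\big(f_t(0)\neq0\big)\geq\bbP(\cG)\,\bbP\big(\sigma=\pi\text{ on }B(L)\big)\geq\frac{p^N}2.
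\]
Lemma \ref{lemma-density} then gives $\mu\geq d+p^N/(2N)$. This inequality is trivially true if $\mu>d+1$, so it holds for all exploding i.i.d.\ sandpiles.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
For (i), take $a=0$ and $b=1$, and note that $p\geq e^{-d-1}$ for all $\mu\in[d,d+1]$.

For (ii), a constant sandpile with height at most $d$ is already stable, and for a non-constant one we can choose $a$ and $b$ such that $p>0$. Conversely, let $\mu>d$ and let $\sigma-d$ be i.i.d.\ Poisson with mean $\mu-d$. A positive density of sites is unstable at time $0$, and any site topples once $d$ of its neighbours have toppled. By Schonmann's theorem \cite{Sch}, $d$-neighbour bootstrap percolation on $\Z^d$ started from an i.i.d.\ set of positive density almost surely fills the lattice. Thus every site topples. If $\sigma$ stabilised, a site whose last toppling is earliest would end with at least $2d$ particles, which is impossible.
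\end{proof}

\section{Shifting the residue: proof of Proposition \ref{prop-pattern}}
\label{section-pattern}

We fix $d\geq2$ and $a<b$, and we write $k=b-a$ and $c=(a+b)/2$. Let $\cS$ be the space of real symmetric $d\times d$ matrices with trace zero, and let $\cS_\Z$ be the lattice of those with integer entries. We first choose a smooth function $U$, then a scale $R$, and lastly the size $L$. The letter $C$ denotes constants which may change from line to line and depend only on $d$, $a$, $b$ and $U$.

\subsection{A compactly supported potential with prescribed Hessian}

\begin{lemma}\label{lemma-shift}
For every $A\in\cS$ there exists a smooth function $U_A:\R^d\to\R$ with compact support such that $|\cL U_A|\leq k/2$ everywhere, and whose Hessian equals $A+\frac k{2d}I$ in a neighbourhood of the origin.
\end{lemma}

\begin{proof}
Take a smooth radial function supported in the unit ball, bounded by $k/2$ in absolute value, equal to $k/2$ near the origin and with integral zero. It is the Laplacian of a smooth radial function $W$. Since the integral is zero, $W$ is constant outside the unit ball, and we take this constant to be $0$. Near the origin, the Hessian of $W$ is $\frac k{2d}I$.

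Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $\varepsilon>0$, set
\[
U_A(x)=W(x)+\tfrac12(x\cdot Ax)\,\chi(\varepsilon\ln|x|).
\]
In the unit ball the second term is $\frac12x\cdot Ax$, which is harmonic. Outside this ball $W$ vanishes and
\[
\cL U_A(x)=\frac{x\cdot Ax}{2|x|^2}\,\Big((d+2)\,\varepsilon\,\chi'(\varepsilon\ln|x|)+\varepsilon^2\chi''(\varepsilon\ln|x|)\Big).
\]
It is therefore enough to take $\varepsilon$ small.
\end{proof}

The quotient $\cS/\cS_\Z$ is compact, so we can fix $A_1,\dots,A_J\in\cS$ such that
\begin{equation}\label{eq-net}
\forall\,X\in\cS\quad\exists\,j\leq J\quad\exists\,Y\in\cS_\Z\qquad\|X+A_j-Y\|\leq\frac1{2d}.
\end{equation}
We choose $z_1,\dots,z_J\in\Z^d$ such that the functions $U_{A_j}(\cdot-z_j)$ have disjoint supports, and we call $U$ their sum. Then $|\cL U|\leq k/2$. We fix $K\in\N$ such that $U$ is supported in $[-K,K]^d$, and $r_0>0$ such that, for each $j$, the Hessian of $U$ is $A_j+\frac k{2d}I$ on $z_j+[-r_0,r_0]^d$.

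\subsection{Construction of the pattern}

For $R\in\N$ and $j\leq J$, we define
\[
V(x)=R^2\,U(x/R)\quad(x\in\Z^d)
\qquad\text{and}\qquad
\cC_j=Rz_j+B(r_0R)\subset B(KR).
\]

\begin{lemma}\label{lemma-rounding}
For every $R\in\N$ there exist $\pi:\Z^d\to\{a,b\}$ and $H:\Z^d\to\R^d$ such that $\pi=a$ on each cube $\cC_j$, $|H|\leq C$ and
\[
\pi+\Delta V=c+\dv H.
\]
\end{lemma}

\begin{proof}
Let $\theta(x)=\frac12-\frac1k\cL U(x/R)$. This function takes values in $[0,1]$ and vanishes on the cubes $\cC_j$. Choose $S:\Z^d\to\R$ with $S(x)-S(x-e_1)=\theta(x)$, and set
\[
\pi(x)=a+k\big(\lfloor S(x)\rfloor-\lfloor S(x-e_1)\rfloor\big).
\]
Then $\pi$ takes values in $\{a,b\}$ and equals $a$ wherever $\theta=0$. Since $a+k\theta=c-\cL U(\cdot/R)$, we have
\[
\pi+\cL U(\cdot/R)=c+\dv\big(k(\lfloor S\rfloor-S)\,e_1\big).
\]
By Taylor's formula, the difference $\Delta V-\cL U(\cdot/R)$ is bounded by $C/R$, and it vanishes outside $B(KR+1)$. Its partial sums in the direction $e_1$ are thus bounded by $C$, so it is also the divergence of a field bounded by $C$.
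\end{proof}

\subsection{The odometer in the absence of free particles}

We now show that, without free particles, the pattern adds $V$ to the odometer, while the rest of the configuration only adds a quadratic polynomial.

\begin{lemma}\label{lemma-quadratic}
For every $R\in\N$ there exists an integer $L\geq KR$ with the following property. For every i.i.d.\ sandpile $\sigma$ with mean at most $d+1$, there is an event $\cG$ with $\bbP(\cG)\geq1/2$, depending only on the heights outside $B(L)$, on which the following holds for all $t\in\N_0$. If $\sigma=\pi$ and $f_t=0$ on $B(L)$, then there is a real polynomial $q$ of degree at most $2$ such that
\[
\Delta q=d-c\qquad\text{and}\qquad|m_t-V-q|\leq CR\quad\text{on }B(KR).
\]
\end{lemma}

\begin{proof}
Let $P_s=e^{s\Delta}$ be the heat semigroup, which acts on bounded functions by convolution with a probability kernel $p_s$. This kernel is a product of one-dimensional kernels, each unimodal with maximum at most $Cs^{-1/2}$, whence $|\nabla_ip_s|_1\leq Cs^{-1/2}$. By the semigroup property,
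\begin{equation}\label{eq-heat}
|\nabla^np_s|_1\leq Cs^{-n/2}\qquad(s>0,\ n\leq4).
\end{equation}

We start with the choice of $L$ and $\cG$. By \eqref{eq-heat}, the function
\[
\Gamma=p_{R^2}+\int_0^{R^2}p_s\,ds+\sum_{i,j,l}\int_{R^2}^\infty|\nabla_i\nabla_j\nabla_l\,p_s|\,ds
\]
is summable on $\Z^d$. Consider the variable
\[
Z=\sum_{x\in B(KR)}\ \sum_{y\notin B(L)}\Gamma(x-y)\big(\sigma(y)+6d+b\big).
\]
Its expectation tends to $0$ as $L\to\infty$, uniformly over the laws with mean at most $d+1$. We take $L\geq KR$ such that $\bbE[Z]\leq R^{-2}/2$ for all these laws, and we set $\cG=\{Z\leq R^{-2}\}$. Markov's inequality gives $\bbP(\cG)\geq1/2$.

Assume now that $\cG$ holds and that $\sigma=\pi$ and $f_t=0$ on $B(L)$. The function $w=m_t-V$ is bounded. By \eqref{eq-div} and Lemma \ref{lemma-rounding}, it satisfies
\begin{equation}\label{eq-w}
\Delta w=d-c+\dv(F_t-H)+\rho,\qquad\text{where}\qquad\rho=f_t+\pi-\sigma.
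\end{equation}
The function $\rho$ vanishes on $B(L)$, and $|\rho|\leq\sigma+6d+b$ by \eqref{eq-height}. Hence $\Gamma*|\rho|\leq R^{-2}$ on $B(KR)$. Moreover $|F_t-H|\leq C$, so \eqref{eq-heat} gives
\[
|P_s\dv(F_t-H)|\leq Cs^{-1/2}\qquad\text{and}\qquad|\nabla^3P_s\dv(F_t-H)|\leq Cs^{-2}.
\]
Let $g=P_{R^2}w$. Since $w$ is bounded, $\nabla^3P_sw\to0$ as $s\to\infty$, and therefore
\[
g-w=\int_0^{R^2}P_s\Delta w\,ds,\qquad
\Delta g=P_{R^2}\Delta w,\qquad
\nabla^3g=-\int_{R^2}^\infty\nabla^3P_s\Delta w\,ds.
\]
Inserting \eqref{eq-w} in these three identities we obtain, on $B(KR)$,
\begin{equation}\label{eq-three}
|g-w-(d-c)R^2|\leq CR,\qquad
|\Delta g-(d-c)|\leq\frac CR,\qquad
|\nabla^3g|\leq\frac C{R^2}.
\end{equation}

Let $q_0$ be the polynomial of degree at most $2$ whose differences of order $0$, $1$ and $2$ at the origin are those of $g$. Summing the last bound in \eqref{eq-three} three times along shortest paths from the origin, we get $|g(x)-q_0(x)|\leq CR^{-2}|x|_1^3$ for $x\in B(KR)$. In particular $|g-q_0|\leq CR$ on $B(KR)$ and $|\Delta q_0-\Delta g(0)|\leq CR^{-2}$, so that $|\Delta q_0-(d-c)|\leq C/R$. The polynomial
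\[
q(x)=q_0(x)-(d-c)R^2+\frac{d-c-\Delta q_0}{2d}\,|x|^2
\]
then has the required properties.
\end{proof}

\subsection{Concluding the proof of Proposition \ref{prop-pattern}}

\begin{proof}[Proof of Proposition \ref{prop-pattern}]
Let $R\in\N$, to be fixed below, and let $\pi$, $L$ and $\cG$ be given by Lemmas \ref{lemma-rounding} and \ref{lemma-quadratic}. Suppose that $\cG$ holds and that, for some $t$, we have $\sigma=\pi$ and $f_t=0$ on $B(L)$. Let $q$ be given by Lemma \ref{lemma-quadratic} and let $Q$ be its Hessian, so that $\tr Q=d-c$. On the cube $\cC_j$, the function $V+q$ is a quadratic polynomial with Hessian
\[
Q_j=Q+A_j+\frac k{2d}I,\qquad\text{and}\qquad\tr Q_j=d-a.
\]

We first select a cube with a suitable residue. Let $M_0$ be a diagonal integer matrix with trace $d-a+1$. The matrix $X=Q+\frac k{2d}I+\frac1dI-M_0$ belongs to $\cS$. Let $j$ and $Y$ be associated with $X$ by \eqref{eq-net}, and let $M=M_0+Y$. Then $M$ is a symmetric integer matrix with trace $d-a+1$, and $M-Q_j=\frac1dI-(X+A_j-Y)$. Thus
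\begin{equation}\label{eq-positive}
y\cdot(M-Q_j)\,y\geq\frac{|y|^2}{2d}\qquad\text{for all }y\in\R^d.
\end{equation}

Let $x_j=Rz_j$, and let $\alpha\in\R$ and $\gamma\in\R^d$ be such that $(V+q)(x_j+y)=\alpha+\gamma\cdot y+\frac12y\cdot Q_jy$ for $y\in B(r_0R)$. We define $v:\Z^d\to\Z$ by
\[
v(x_j+y)=\sum_iM_{ii}\,\frac{y_i(y_i-1)}2+\sum_{i<l}M_{il}\,y_iy_l+\sum_i\Big\lfloor\gamma_i+\frac{M_{ii}}2\Big\rfloor y_i.
\]
This differs from $\gamma\cdot y+\frac12y\cdot My$ by at most $|y|_1$. Hence, for $y\in B(r_0R)$,
\[
\Big|(v-m_t)(x_j+y)+\alpha-\tfrac12\,y\cdot(M-Q_j)\,y\Big|\leq CR.
\]
If $x\in\cC_j$ has a neighbour outside $\cC_j$, then $|x-x_j|\geq\lfloor r_0R\rfloor$, and \eqref{eq-positive} yields
\[
(v-m_t)(x)-(v-m_t)(x_j)\geq\frac{\lfloor r_0R\rfloor^2}{4d}-CR.
\]
The constant $C$ depends neither on $R$ nor on $L$, $t$ or $\sigma$, so we can fix $R$ once and for all such that the right-hand side is positive. The minimum of $v-m_t$ over $\cC_j$ is then attained at no such site $x$.

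On the other hand, on $\cC_j$ we have $f_t=0$ and
\[
\sigma+\Delta v=a+\tr M=d+1\leq2d-1,
\]
where the inequality uses $d\geq2$. This contradicts Lemma \ref{lemma-comparison}, and the proposition follows.
\end{proof}

\section{Explicit bounds on the square lattice: proof of Theorem \ref{thm-plane}}

In this section $d=2$ and $\Lambda=\{1,\dots,n\}^2$. The number of particles of a configuration $\eta$ on $\Lambda$ is denoted by $|\eta|_1$.

\subsection{Stabilisation in a square}

Consider the dynamics in which the sites outside $\Lambda$ never topple. It stops after finitely many steps. We denote by $m^\Lambda$ its final odometer, by $\eta^\Lambda\in\{0,1,2,3\}^\Lambda$ the final configuration in $\Lambda$, and by $T^\Lambda$ the set of sites of $\Lambda$ which did not topple. By induction on $t$, its odometer at time $t$ is at most $m_t$, with equality at distance more than $t$ from $\Lambda^c$. At such sites,
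\begin{equation}\label{eq-sandwich}
m_t\leq m^\Lambda\leq m_\infty.
\end{equation}

\begin{lemma}\label{lemma-box}
Let $\sigma$ be i.i.d.\ with finite mean $\mu$. If $\sigma$ stabilises, then $|\eta^\Lambda|_1/n^2\to\mu$ in probability as $n\to\infty$. If $\sigma$ explodes, then $|T^\Lambda|/n^2\to0$ in probability.
\end{lemma}

\begin{proof}
Assume that $\sigma$ stabilises and let $\eta_\infty=\lim_t\eta_t$. By \eqref{eq-height} and dominated convergence, $\bbE[\eta_\infty(0)]=\mu$. By \eqref{eq-sandwich}, if $x$ is at distance more than $t+1$ from $\Lambda^c$, then
\[
\bbP\big(\eta^\Lambda(x)\neq\eta_\infty(x)\big)\leq5\,\bbP\big(m_t(0)\neq m_\infty(0)\big),
\]
which tends to $0$ as $t\to\infty$. Hence $\bbE|\eta^\Lambda|_1=(\mu+o(1))n^2$. The number of particles which leave $\Lambda$ thus has expectation $o(n^2)$, and the first claim follows from the law of large numbers.

If $\sigma$ explodes, \eqref{eq-sandwich} gives $\limsup_n\bbE|T^\Lambda|/n^2\leq\bbP(m_t(0)=0)$ for every $t$, and we let $t\to\infty$.
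\end{proof}

We use the following standard facts (see \cite{Dhar,Jar}). Let $\Delta_\Lambda$ be the Laplacian on $\Lambda$ with zero boundary condition. Two elements of $\Z^\Lambda$ are \emph{equivalent} if they have the same class in the sandpile group $\cK=\Z^\Lambda/\Delta_\Lambda\Z^\Lambda$. Topplings in $\Lambda$ preserve the class. A stable configuration $\eta$ on $\Lambda$ is \emph{recurrent} if every non-empty $D\subset\Lambda$ contains a site $x$ with at most $\eta(x)$ neighbours in $D$. This is the case if $\eta$ was obtained by legal topplings involving every site, as one sees by taking the site of $D$ whose last toppling is earliest. The number of recurrent configurations is
\begin{equation}\label{eq-order}
|\cK|=|\det\Delta_\Lambda|=e^{(h+o(1))n^2},
\end{equation}
where
\[
h=\int_{[0,1]^2}\ln\big(4-2\cos2\pi s_1-2\cos2\pi s_2\big)\,ds=1.16624\ldots
\]
is $4/\pi$ times Catalan's constant.

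\subsection{The class of a Poisson configuration is spread out}

\begin{proposition}\label{prop-spread}
Let $\sigma$ be i.i.d.\ Poisson with mean $\mu\geq2$. For $n$ large enough, every finite set $\cA\subset\Z^\Lambda$ satisfies
\[
\bbP\big(\sigma|_\Lambda\text{ is equivalent to an element of }\cA\big)^2\leq e^{0.014\,n^2}\,\frac{|\cA|}{|\cK|}.
\]
\end{proposition}

The proof relies on two estimates. The first one compares the characteristic function of the heights with a Gaussian.

\begin{lemma}\label{lemma-gaussian}
For $|s|\leq1/2$ we have $e^{-8\sin^2\pi s}\leq e^{-54s^2}+\varepsilon$, with $\varepsilon=0.00075$.
\end{lemma}

\begin{proof}
We may assume that $s\geq0$. On $[0,1/3]$ the ratio $(\sin\pi s)/s$ decreases, whence $8\sin^2\pi s\geq54s^2$.

On $[1/3,2/5]$, set $z=54s^2-6\geq0$. The function $8\sin^2\pi s-6-0.46\,z$ is concave in $s$. It vanishes at $1/3$ and equals $5+\sqrt5-7.2144>0$ at $2/5$, so it is non-negative on this interval. Therefore
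\[
e^{-8\sin^2\pi s}-e^{-54s^2}\leq e^{-6}\max_{z\geq0}\big(e^{-0.46z}-e^{-z}\big)\leq0.28\,e^{-6}<\varepsilon.
\]

On $[2/5,1/2]$ we have $e^{-8\sin^2\pi s}\leq e^{-5-\sqrt5}<\varepsilon$.
\end{proof}

\begin{lemma}\label{lemma-theta}
For $n$ large enough,
\[
\sum_{v\in\Z^\Lambda}\exp\big(-54\,|\Delta_\Lambda^{-1}v|^2\big)\leq e^{0.0107\,n^2}.
\]
\end{lemma}

\begin{proof}
Order $\Lambda$ lexicographically, let $b_x=\Delta_\Lambda^{-1}\one_x$, and let $\lambda_x$ be the distance from $b_x$ to the span of $\{b_y:y<x\}$. We write $\sum_xv(x)b_x$ in the Gram--Schmidt basis and sum over the variables $v(x)$ in increasing order of $x$. By the Poisson summation formula, a sum $\sum_{l\in\Z}e^{-\kappa(l+z)^2}$ is maximal at $z=0$. The sum in the statement is thus at most
\begin{equation}\label{eq-product}
\prod_{x\in\Lambda}\ \sum_{l\in\Z}e^{-54\lambda_x^2l^2}.
\end{equation}
Let $\varphi:\Lambda\to\R$ be such that $\varphi(x)=1$ and $\varphi(y)=0$ for $y<x$. Since $\langle\Delta_\Lambda\varphi,b_y\rangle=\varphi(y)$ for every $y$, we have $\lambda_x\geq1/|\Delta_\Lambda\varphi|$. The choice $\varphi=\one_x$ shows that $\lambda_x^2\geq1/20$ for every $x$.

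For a better choice we use the theorem of Helson and Lowdenslager \cite[Theorem 1]{HL}: if $\omega\geq0$ is integrable on $[0,1]^2$, then the infimum of $\int|1+P|^2\omega$ over the trigonometric polynomials $P$ with lexicographically positive frequencies equals $\exp\int\ln\omega$. We take for $\omega$ the square of the symbol of $\Delta$, for which this infimum is $e^{2h}=10.303\ldots$ Taking real parts of the coefficients, we obtain a finitely supported $\varphi:\Z^2\to\R$ with $\varphi(0)=1$, $\varphi(y)=0$ for $y<0$ and $|\Delta\varphi|^2\leq10.31$. Using its translates, we get $\lambda_x^2\geq1/10.31$ for all but $O(n)$ sites $x$. For these sites the factor in \eqref{eq-product} is at most $1.01063$, and the other factors are bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-spread}]
Let $\nu$ be the law of the class of $\sigma|_\Lambda$. By the Cauchy--Schwarz inequality, it is enough to show that $|\cK|\sum_{g\in\cK}\nu(g)^2\leq e^{0.014\,n^2}$. The characters of $\cK$ are indexed by the functions $\xi\in(\R/\Z)^\Lambda$ such that $\Delta_\Lambda\xi=0$. For a function $\psi$ on $\R/\Z$ with summable Fourier coefficients, orthogonality of characters gives
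\begin{equation}\label{eq-duality}
\Phi(\psi):=\sum_\xi\prod_{x\in\Lambda}\psi(\xi(x))=|\cK|\sum_{w\in\Delta_\Lambda\Z^\Lambda}\ \prod_{x\in\Lambda}\hat\psi(w(x)).
\end{equation}
Let $\vartheta(s)=\sum_{l\in\Z}e^{-54(s+l)^2}$. Since $|\bbE[e^{2\pi is\sigma(0)}]|^2=e^{-4\mu\sin^2\pi s}$ and $\mu\geq2$, Parseval's identity and Lemma \ref{lemma-gaussian} yield
\[
|\cK|\sum_{g\in\cK}\nu(g)^2\leq\Phi(\vartheta+\varepsilon).
\]
The Fourier coefficients of $\vartheta$ are positive, and $\hat\vartheta(0)=\sqrt{\pi/54}$. Adding $\varepsilon$ only changes this coefficient, which is multiplied by $1+\varepsilon\sqrt{54/\pi}\leq1.0032$. The second expression in \eqref{eq-duality} then shows that $\Phi(\vartheta+\varepsilon)\leq e^{0.0032\,n^2}\Phi(\vartheta)$. Lastly, $\Phi(\vartheta)$ is exactly the sum in Lemma \ref{lemma-theta}, and $0.0032+0.0107<0.014$.
\end{proof}

\subsection{Recurrent configurations with few particles}

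\begin{lemma}\label{lemma-count}
For $n$ large enough and every $z\geq0$, the number of recurrent configurations on $\Lambda$ with at most $(2+z)n^2$ particles is at most
\[
|\cK|\exp\big((z\ln2-0.0283)\,n^2\big).
\]
\end{lemma}

\begin{proof}
Consider the graph obtained by merging $\Lambda^c$ into one vertex, and order its edges by the second coordinate of their midpoints, with ties broken arbitrarily. Let $\mathcal T$ be a uniform spanning tree of this graph. An edge $e\notin\mathcal T$ is externally active if it is the smallest edge of the cycle of $\mathcal T\cup\{e\}$. Let $X$ be the number of such edges. Merino's theorem \cite{Mer}, together with Tutte's expansion of his polynomial in terms of activities, states that $X$ has the law of $|\eta|_1-2n(n-1)$, where $\eta$ is a uniform recurrent configuration. The number that we want to bound is therefore at most
\begin{equation}\label{eq-chernoff}
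|\cK|\,2^{zn^2+2n}\,\bbE\big[2^{-X}\big].
\end{equation}

For each unit square of $\Lambda$, with lower left corner $x$, let $E_x$ be the event that its left, top and right sides belong to $\mathcal T$. On this event its bottom side is externally active. Hence $X\geq X_0+X_1$, where $X_i$ counts the events $E_x$ which occur with $x_1\equiv i$ modulo $2$. The events counted by $X_i$ are increasing and depend on disjoint sets of edges. The uniform spanning tree is negatively associated \cite{FM,LP}: the expectation of a product of non-negative decreasing functions of disjoint sets of edges is at most the product of the expectations. Thus
\[
\bbE\big[2^{-X}\big]\leq\Big(\bbE\big[4^{-X_0}\big]\,\bbE\big[4^{-X_1}\big]\Big)^{1/2}\leq\prod_x\Big(1-\frac34\,\bbP(E_x)\Big)^{1/2}.
\]
As the distance from $x$ to $\Lambda^c$ tends to infinity, $\bbP(E_x)$ converges to the corresponding probability for the uniform spanning tree of $\Z^2$. By the transfer current theorem \cite{BP}, this limit is
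\[
\det\begin{pmatrix}
\frac12&\frac1\pi-\frac12&\frac12-\frac2\pi\\[2pt]
\frac1\pi-\frac12&\frac12&\frac1\pi-\frac12\\[2pt]
\frac12-\frac2\pi&\frac1\pi-\frac12&\frac12
\end{pmatrix}
=\frac2{\pi^2}-\frac4{\pi^3}>0.0736.
\]
Since $\frac12\ln(1-\frac34\times0.0736)<-0.02839$, the lemma follows from \eqref{eq-chernoff}.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm-plane}}

\begin{proof}[Proof of Theorem \ref{thm-plane}]
We start with the upper bound. Suppose that the Poisson sandpile with mean $2.25$ stabilises. Let $\cA$ be the set of the configurations in $\{0,1,2,3\}^\Lambda$ with at least $2.249\,n^2$ particles. By Lemma \ref{lemma-box}, with probability tending to $1$, the configuration $\sigma|_\Lambda$ is equivalent to an element of $\cA$, namely $\eta^\Lambda$. Yet
\[
|\cA|\leq2^{-2.249\,n^2}(1+2+4+8)^{n^2}\leq e^{1.15\,n^2}.
\]
Since $1.15+0.014<h$, Proposition \ref{prop-spread} and \eqref{eq-order} show that this probability tends to $0$. This contradiction proves that $\mu_c\leq2.25$.

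We turn to the lower bound. Suppose that the Poisson sandpile with mean $2.02$ explodes, and let $\delta\in(0,1/2)$. After stabilising $\sigma$ in $\Lambda$, we add four particles to each site of $T^\Lambda$ and stabilise in $\Lambda$ again. Every site has then toppled, so the resulting configuration is recurrent. It is equivalent to $\sigma|_\Lambda+4\cdot\one_{T^\Lambda}$ and has no more particles than the latter. By Lemma \ref{lemma-box} and the law of large numbers, with probability tending to $1$, the configuration $\sigma|_\Lambda$ is thus equivalent to an element of
\[
\cA=\big\{\eta-4\cdot\one_T:\ \eta\text{ recurrent},\ |\eta|_1\leq(2.02+5\delta)n^2,\ T\subset\Lambda,\ |T|\leq\delta n^2\big\}.
\]
There are at most $(e/\delta)^{\delta n^2}$ choices for $T$, so Lemma \ref{lemma-count} gives
\[
\frac{|\cA|}{|\cK|}\leq\exp\Big(\big(\delta\ln(e/\delta)+(0.02+5\delta)\ln2-0.0283\big)\,n^2\Big).
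\]
As $0.02\ln2-0.0283<-0.0144$, we can choose $\delta$ such that this ratio is at most $e^{-0.0142\,n^2}$. By Proposition \ref{prop-spread}, the probability above then tends to $0$. This contradiction proves that $\mu_c\geq2.02$.
\end{proof}

\end{document}
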